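\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ue}{u_{\mathrm{e}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE One plane wave does not determine\\[6pt] a sound-hard obstacle, however small}
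\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.} We study the recovery of an obstacle from the far field pattern generated by one plane wave at one wavenumber. By a theorem of Colton and Sleeman, a sound-soft obstacle is determined by this measurement if it is known to be small compared with the wavelength. We prove that no such theorem holds for sound-hard obstacles. In every dimension $d\ge2$, for every plane wave and every $\eps>0$, we construct arbitrarily many distinct smooth sound-hard obstacles, with several components and a connected exterior, which lie in a ball of radius $\eps$ and have exactly the same far field pattern. They differ by thin layers wrapped around folded curves whose length is close to one wavelength. The field which leaves these layers undetected is produced by thin branches of tuned lengths and widths.\\

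\noindent\textbf{Key words.} Inverse scattering, Schiffer's problem, sound-hard obstacles, invisibility, asymptotic analysis.

\section{Introduction}

A time-harmonic plane wave $e^{ik\theta\cdot x}$ hits a bounded obstacle of $\R^d$, $d\ge2$, and one records the far field pattern of the scattered wave in all directions. Schiffer's problem asks whether this single experiment determines the obstacle \cite{CoKr}. It can be posed for the Dirichlet condition (sound-soft obstacles) and for the Neumann condition (sound-hard obstacles).

For sound-soft obstacles, the answer is positive at low frequency, whatever the shape. Colton and Sleeman \cite{CoSl} proved that in $\R^3$ one wave is enough among obstacles contained in a given ball of radius $R$ with $kR<\pi$. Gintides \cite{Gint} improved the constant, and Stefanov and Uhlmann \cite{StUh} showed that it suffices to bound the volume of the region where the obstacles may differ. The reason is that two obstacles with the same data enclose between them a region for which $k^2$ is a Dirichlet eigenvalue, and such a region cannot be small. This argument does not require the obstacles to be connected. But it breaks down for the Neumann condition, whose eigenvalues are not monotone with respect to the domain. For sound-hard obstacles, uniqueness is known with all incident directions \cite{KiKr}, or with one direction for special shapes such as polyhedra \cite{ElYa}. To our knowledge, it has remained open whether smallness alone gives uniqueness.\\
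\newline
Without a bound on the size, Schiffer's problem has recently been answered in the negative. Yin \cite{Yin} for $d=2$, and Wu and Yang \cite{WuYa} for $d=2,3$, found sound-soft counterexamples with several analytic components. Diao, Liu and Tao \cite[Thm.~1.4]{DLT} treated both boundary conditions in all dimensions, with Lipschitz obstacles which are homeomorphic to a ball and differ by the position of the end wall of a cavity. This last result is the closest to ours. None of these statements concerns small obstacles. The first two use distant reflectors. The third contains no bound on the size, and the planar cavities reported there have an area close to $5\pi^2/k^2$, which is more than a square wavelength.

We show here that \textit{there is no Colton--Sleeman theorem for the Neumann condition}: for all $d\ge2$, $k>0$, $\theta$ and $\eps>0$, the ball of radius $\eps$ contains distinct sound-hard obstacles of class $\mathscr{C}^\infty$ with the same far field pattern. Equivalently, in a fixed ball, uniqueness fails at every wavenumber, however low. Moreover the number of obstacles sharing a pattern admits no bound in terms of their size.\\
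\newline
We borrow the idea of tuning the length of a branch from Chesnel and Pagneux \cite{ChPa}. They observe that if a sound-hard waveguide carries a branch whose width is one wavelength, then $\cos(kx)$ solves the problem for every height of the branch, so that this field does not detect the position of the end wall. They use this fact to freeze one half of a scattering problem, and they adjust the other half by tuning a length. We work with a closed layer whose perimeter is one wavelength, which resembles such a branch rolled up. Then, to leading order in the thickness, both $\cos(k\sigma)$ and $\sin(k\sigma)$, where $\sigma$ is the arc length, are insensitive to the position of the wall. This accommodates the real and imaginary parts of a total field. Since only the length of the layer matters, it can be folded into as small a region as one likes, in the spirit of the coiled channels of \cite{LiLi}. We enclose the layer in a chamber, and we connect the chamber to the exterior through thin branches. Their lengths, one quarter or three quarters of a wavelength, set the signs of the injected fluxes, and their widths set the amplitudes.

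Turning this picture into an exact identity is a free boundary problem in spaces of analytic functions. Conformal coordinates with exponentially weighted Fourier norms, and the recovery of one scalar equation from conservation of flux, are used in \cite{Yin,WuYa} for the Dirichlet condition near concentric circles or spheres. The removal of a finite-dimensional obstruction by varying the illumination appears in \cite{WuYa}, and a cavity fed through a narrow channel appears in \cite{DLT}. What is new here is the folded layer, the analysis of the free boundary problem around a curve for which variables do not separate, and the synthesis of the required illumination by a device of arbitrarily small diameter.\\
\newline
The article has three steps. In Section \ref{SecLayer}, we construct a small layer and a complex field which satisfies the Neumann condition on both of its walls. In Section \ref{SecPersist}, we prove that the two walls can be adjusted when the field is perturbed. In Section \ref{SecObstacles}, we generate the field from the plane wave. Some open questions are listed in Section \ref{SecConclusion}, and two auxiliary facts of a standard nature are proved in the Annex. Our main result is Theorem \ref{MainThm}.

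\section{A layer whose perimeter is one wavelength}\label{SecLayer}

\subsection{Setting}

We call \textit{obstacle} a bounded open set $D\subset\R^d$ of class $\mathscr{C}^\infty$ such that $\R^d\setminus\overline{D}$ is connected. Its \textit{total field} is the unique solution of
\begin{equation}\label{PbInitial}
\begin{array}{|rcll}
\Delta u+k^2u&=&0&\mbox{ in }\R^d\setminus\overline{D}\\[3pt]
\partial_nu&=&0&\mbox{ on }\partial D
\end{array}
\end{equation}
such that $u-e^{ik\theta\cdot x}$ satisfies the Sommerfeld radiation condition. Since $\eps$ is arbitrary, after a dilation and a rotation we may assume that $k=1$, $\theta=(0,\dots,0,1)$ and $\eps<1/10$.

If $d=2$, we write $x=(r,z)$. If $d\ge3$, we set $r=|(x_1,\dots,x_{d-1})|$, $z=x_d$, and we identify a subset of the half-plane $\{r>0\}$ with the solid of revolution that it generates. By uniqueness, the total field of such a solid depends only on $(r,z)$. In all cases the Helmholtz equation becomes the planar equation
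\[
\cL u:=\om^{-1}\mathrm{div}(\om\nabla u)+u=0,\qquad \om:=r^{d-2}.
\]
Fix a disc $\mathcal{O}$ with closure in $\{r>0,\ r^2+z^2<\eps^2\}$, and let $\mathcal{O}'$ be the concentric disc of half the radius. The whole construction takes place in $\mathcal{O}$. Points of the plane are written $r+iz$. Since $\cL$ has real coefficients, we regard the \textit{values} of the fields as vectors of $\R^2\simeq\Cplx$. All Banach spaces are considered over $\R$.

\subsection{The reference curve}

Let $\Gamma\subset\mathcal{O}'$ be a real-analytic Jordan curve of length $2\pi$. For example, take the polar graph $\rho=\delta_n(2+\cos n\vartheta)$ about the centre of $\mathcal{O}'$, where $\delta_n$ normalises the length. Then $\delta_n\to0$ as $n\to+\infty$. Let $\sigma$ be the counterclockwise arc length. We parametrise $\Gamma$ by $t\in\R/2\pi\Z$ in such a way that
\[
\om\,\sigma'(t)=c_0
\]
is constant. This parametrisation has the form $t\mapsto\Phi^0(it)$, where $\Phi^0$ is a $2\pi i$-periodic holomorphic function of $\zeta=s+it$, defined for small $|s|$. The side $s>0$ is mapped outside $\Gamma$.

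For a map $\Phi$ close to $\Phi^0$, write $g=|\Phi'(it)|$ and $\om=\om(\Phi(it))$. The limit operator for a thin layer along the curve $\Phi(i\R)$ will be
\[
P(\Phi,\psi):=(\om\psi')'+\om g^2\psi .
\]
For $\Phi=\Phi^0$ it equals $\om g^2(\partial^2_\sigma+1)\psi$. Therefore, setting
\[
\psi^0:=(\cos\sigma,\sin\sigma),\qquad\psi^\perp:=(-\sin\sigma,\cos\sigma),
\]
we have $P(\Phi^0,\psi^0)=0$. The function $\psi^0$ is periodic because $\Gamma$ is one wavelength long. The next lemma is a transversality property of this double eigenvalue, of the kind studied in \cite{CdV}.

\begin{lemma}\label{LemTrans}
There are three variations $\delta\Phi$, periodic and holomorphic near $\{s=0\}$, for which the matrices $\int_0^{2\pi}(\partial_\Phi P(\Phi^0,\psi^0)\delta\Phi)\otimes\psi^0\,dt$ form a basis of the symmetric $2\times2$ matrices.
\end{lemma}
\begin{proof}
Set $\varpi=\om g$. At $\Phi^0$ we have $\varpi=c_0$, so that $g^2\delta\om=g\,\delta\varpi-c_0\delta g$ and $\delta(\om g^2)=g\,\delta\varpi+c_0\delta g$. We integrate by parts and use $(\psi^0)'=g\psi^\perp$. The matrix of the statement is then equal to
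\[
\int_0^{2\pi}\delta\varpi\begin{pmatrix}\cos2\sigma&\sin2\sigma\\ \sin2\sigma&-\cos2\sigma\end{pmatrix}d\sigma+c_0\Big(\int_0^{2\pi}\delta g\,dt\Big)\,\mathrm{Id}.
\]
The last integral is the variation of the length. A tangential displacement of size $\kappa$ preserves the length and gives $\delta\varpi=g\,\partial_\sigma(\kappa\om)$. We can choose $\kappa$ analytic and periodic so that $\delta\varpi$ equals $\cos2\sigma$, or $\sin2\sigma$, up to an additive constant. This yields the trace-free symmetric matrices. A dilation yields a matrix with non-zero trace.
\end{proof}

\subsection{A Cauchy problem in conformal coordinates}

We denote by $\hat\varphi_n$ the Fourier coefficients in $t$, by $|D|$ the Fourier multiplier $|n|$, and we set $\langle n\rangle=1+|n|$. We use the spaces defined by the norms
\[
\|\varphi\|_{\mW^\nu_\rho}=\sum_{n\in\Z}\langle n\rangle^\nu e^{\rho|n|}|\hat\varphi_n|,\qquad
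\|v\|_{\cW^\nu_S}=\sum_{n\in\Z}\langle n\rangle^\nu\sup_{|s|\le S}e^{(S-|s|)|n|}|\hat v_n(s)| .
\]
The first one contains functions of $t$. The second one contains functions on the cylinder $\{|s|\le S\}$ with continuous coefficients $\hat v_n$. The same notation serves for scalar and for $\R^2$-valued functions. For $\nu\ge0$ the scalar spaces are Banach algebras. The trace at a given $s$ maps $\cW^\nu_S$ into $\mW^\nu_{S-|s|}$, and the embedding $\mW^{\nu+1}_\rho\subset\mW^\nu_\rho$ is compact. We also introduce
\[
\mX_S:=\Big\{\Phi=\sum_{n\in\Z}\Phi_ne^{n\zeta}\ \Big|\ \sum_{n}\langle n\rangle e^{S|n|}|\Phi_n|<+\infty\Big\},\qquad
\mathcal{V}_S:=\{v\in\cW^1_S\,|\,\partial_sv\in\cW^0_S\}.
\]
If $\Phi\in\mX_S$, then $\Phi,\overline{\Phi}\in\mathcal{V}_S$. For $v=u\circ\Phi$, the equation $\cL u=0$ reads
\begin{equation}\label{EqConf}
\Delta v+F_\Phi v=0,\qquad F_\Phi v:=(d-2)\frac{\nabla\Re\Phi\cdot\nabla v}{\Re\Phi}+|\Phi'|^2v .
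\end{equation}

We now choose $T\in(0;1/4)$ small. We require $\Phi^0$ to be a conformal embedding of a neighbourhood of $\{|s|\le4T\}$ into $\mathcal{O}'$. We require $\Phi^0$ and the variations of Lemma \ref{LemTrans} to belong to $\mX_{4T}$, and we ask that $1/\Re\Phi^0\in\cW^1_{4T}$ and $\psi^0\in\mW^1_{4T}$. Finally, after continuation to complex $t$ with $|s|+|\Im t|\le4T$, the function $\Re\Phi^0$ must take values in the open right half-plane and $\sigma'$ must not vanish. All this holds for small $T$ by analyticity. Maps close to $\Phi^0$ in $\mX_S$, $S\le 4T$, are $\mathscr{C}^1$-close to it, and so they are also embeddings of $\{|s|\le S\}$.

\begin{lemma}\label{LemCauchy}
If $T$ is small enough, the following holds for $S\in\{T,4T\}$ and $\Phi$ close to $\Phi^0$ in $\mX_S$.\\
i) For $\psi\in\mW^1_S$, equation (\ref{EqConf}) has a unique solution $v=v(\Phi,\psi)\in\mathcal{V}_S$ such that $v=\psi$ and $\partial_sv=0$ at $s=0$. It depends analytically on $(\Phi,\psi)$.\\
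ii) For $S=T$, the map $\psi\mapsto v(T,\cdot)$ is an isomorphism from $\mW^1_T$ onto $\mW^1_0$.\\
iii) An $\mH^1$ solution of (\ref{EqConf}) in $\{0<s<T\}$ with $\partial_sv=0$ at $s=0$ and $v=0$ at $s=T$ is zero.
\end{lemma}
\begin{proof}
The Cauchy problem is equivalent to
\begin{equation}\label{Volterra}
v=\cosh(s|D|)\psi-\mathcal{J}F_\Phi v,\qquad\widehat{(\mathcal{J}F)}_n(s):=\int_0^s\frac{\sinh(n(s-s'))}{n}\hat F_n(s')\,ds',
\end{equation}
with the kernel $s-s'$ for $n=0$. In the integral we have $|s|=|s'|+|s-s'|$. Hence
\begin{equation}\label{EstimJ}
\|\mathcal{J}F\|_{\cW^{\nu+1}_S}+\|\partial_s\mathcal{J}F\|_{\cW^\nu_S}\le C\,S\,\|F\|_{\cW^\nu_S}
\end{equation}
with an absolute constant $C$. The operator $F_\Phi:\mathcal{V}_S\to\cW^0_S$ is analytic in $\Phi$, and the norm of $F_{\Phi^0}$ stays bounded as $T\to0$. So a Neumann series gives i). The multiplier $\cosh(T|D|):\mW^1_T\to\mW^1_0$ has an inverse of norm at most $2$, and the other term of (\ref{Volterra}) has norm $O(T)$. This gives ii). In iii), we have $\int\om|\nabla v|^2=\int\om|\Phi'|^2|v|^2\le CT^2\int\om|\nabla v|^2$ by the Poincar\'e inequality.
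\end{proof}

\noindent From now on $T$ is fixed.

\subsection{Layers of positive thickness}

For $\tau\in(0;T)$, the two walls of the layer are the analytic curves
\[
\Gamma_+(\Phi):=\Phi(\{s=0\}),\qquad\Gamma_-(\Phi):=\Phi(\{s=-\tau\}).
\]
We want $v(\Phi,\psi)$ to satisfy $\partial_sv=0$ at $s=-\tau$ too. Let $\mu_\tau$ be the Fourier multiplier equal to $n\sinh(n\tau)$ for $n\ne0$ and to $\tau$ for $n=0$. It is an isomorphism from $\mW^1_S$ onto $\mW^0_{S-\tau}$. With $F=F_\Phi v$, formula (\ref{Volterra}) gives
\begin{equation}\label{DefG}
G_\tau(\Phi,\psi):=-\mu_\tau^{-1}\partial_sv(-\tau,\cdot)=\psi-\hat\psi_0-K_\tau F,\qquad
K_\tau F:=\mu_\tau^{-1}\int_{-\tau}^0\cosh((\tau+s)|D|)F(s,\cdot)\,ds.
\end{equation}
Let $M$ be the multiplier equal to $n^2$ for $n\neq0$ and to $1$ for $n=0$. We define $G_0$ by the last expression for $G_\tau$, with $K_0F:=M^{-1}F(0,\cdot)$. Then
\[
G_0(\Phi,\psi)=-M^{-1}\big(\om^{-1}P(\Phi,\psi)\big).
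\]

We claim that $G_\tau\to G_0$ as $\tau\to0$, together with the first differential, uniformly on a small ball about $(\Phi^0,\psi^0)$ in $\mX_S\times\mW^1_S$ and with values in $\mW^1_S$. Indeed, for $n\ne0$ and $\tau>0$,
\[
|n|e^{S|n|}\,|\widehat{(K_\tau F)}_n|\le\frac{\tau e^{|n|\tau}}{\sinh(|n|\tau)}\,\sup_se^{(S-|s|)|n|}|\hat F_n(s)|,\qquad\frac{\tau e^{|n|\tau}}{\sinh(|n|\tau)}\le2\tau+\frac1{|n|}.
\]
For $\tau=0$ the factor is $1/|n|$. So the modes $|n|>n_0$ contribute $O(\tau+1/n_0)$. Each of the other modes converges uniformly, because $\partial_sF$ and its differential with respect to $(\Phi,\psi)$ are bounded on $\{|s|\le S/2\}$. This proves the claim.

One scalar equation will follow from conservation of flux. To set it aside, we add an unknown $\beta\in\R$ and define
\[
\mathcal{G}_\tau(\Phi,\psi,\beta):=G_\tau(\Phi,\psi)-\beta M^{-1}\psi^\perp .
\]

\begin{proposition}\label{PropLayer}
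For small $\tau>0$, there is a pair $(\Phi^*,\psi^*)\in\mX_{4T}\times\mW^1_{4T}$, tending to $(\Phi^0,\psi^0)$ as $\tau\to0$, with the following properties.\\
i) We have $\mathcal{G}_\tau(\Phi^*,\psi^*,0)=0$, and the differential of $\mathcal{G}_\tau:\mX_T\times\mW^1_T\times\R\to\mW^1_T$ at this point is onto.\\
ii) Every zero of $\mathcal{G}_\tau$ with $(\Phi,\psi)$ close to $(\Phi^*,\psi^*)$ in $\mX_T\times\mW^1_T$ satisfies $\beta=0$, and so $\partial_sv(-\tau,\cdot)=0$.\\
iii) With $v^*=v(\Phi^*,\psi^*)$, $p_+=\partial_tv^*(0,\cdot)$ and $p_-=\partial_tv^*(-\tau,\cdot)$, we have
\begin{equation}\label{Ellipticity}
\det\big(p_+(t),p_-(t+i\tau)\big)\ne0\qquad\mbox{ for }\Im t=-T.
\end{equation}
\end{proposition}
\begin{proof}
$\star$ Let $S\in\{T,4T\}$. The operator $\partial_\psi G_0(\Phi^0,\psi^0)$ is a compact perturbation of the identity of $\mW^1_S$. Its kernel consists of the functions whose two components lie in $\mathrm{span}(\cos\sigma,\sin\sigma)$, and so it has dimension four. Since $P(\Phi^0,\cdot)$ is formally self-adjoint, the range is the kernel of the surjective map
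\[
\mW^1_S\ni\varphi\mapsto\int_0^{2\pi}\om\,(M\varphi)\otimes\psi^0\,dt\in\R^{2\times2}.
\]
By Lemma \ref{LemTrans}, variations of $\Phi$ supply all the symmetric matrices. The variable $\beta$ supplies $\int\om\,\psi^\perp\otimes\psi^0\,dt$, which is not symmetric. Thus the differential of $\mathcal{G}_0$ at $(\Phi^0,\psi^0,0)$ has a bounded right inverse. For $S=4T$, the implicit function theorem, with $\tau\ge0$ as a parameter, gives a zero $(\Phi^*,\psi^*,\beta^*)$ of $\mathcal{G}_\tau$ which tends to $(\Phi^0,\psi^0,0)$. For $S=T$, the differential at this zero is onto, because surjectivity is an open condition.\\[4pt]
$\star$ By Green's formula, the flux $\int_0^{2\pi}\om\det(v,\partial_sv)\,dt$ does not depend on $s$. It vanishes at $s=0$. At a zero of $\mathcal{G}_\tau$, its value at $s=-\tau$ gives
\[
\beta\int_0^{2\pi}\om\det\big(v(-\tau,\cdot),\tau^{-1}\mu_\tau M^{-1}\psi^\perp\big)\,dt=0 .
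\]
For small $\tau$ and $(\Phi,\psi)$ close to $(\Phi^0,\psi^0)$, the integral is close to $\int\om\det(\psi^0,\psi^\perp)\,dt=\int\om\,dt>0$. Hence $\beta=0$. This proves i) and ii).\\[4pt]
$\star$ The function $v^*$ is bounded in $\mathcal{V}_{4T}$ uniformly in $\tau$, it solves (\ref{EqConf}), and $\partial_sv^*(0,\cdot)=0$. So $p_-=p_++O(\tau^2)$ on $\{|\Im t|\le2T\}$. The determinant in (\ref{Ellipticity}) is therefore
\[
i\tau\det\big((\psi^*)',(\psi^*)''\big)+O(\tau^2)=i\tau\big(\sigma'(t)^3+o(1)\big),
\]
which is not zero for small $\tau$.
\end{proof}

\noindent From now on $\tau$, $\Phi^*$ and $\psi^*$ are fixed.

\section{Persistence of the two walls}\label{SecPersist}

\subsection{Setting}

We place the layer in a \textit{chamber} $\cC$, which is a smooth Jordan domain with $\overline{\mathcal{O}'}\subset\cC$ and $\overline{\cC}\subset\mathcal{O}$. We denote by $\cC_\Phi$ the part of $\cC$ outside $\Gamma_+(\Phi)$. By Lemma \ref{LemChamber} in the Annex, we can choose $\cC$ so that its highest points include a horizontal segment $\Sigma$, and so that the Neumann problem for $\cL$ in $\cC_{\Phi^*}$ is uniquely solvable. Define the two rings
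\[
\mathcal{A}:=\Phi^*(\{0<s<3T\}),\qquad\cR:=\Phi^*(\{2T<s<3T\}).
\]
For $\Phi$ in a small closed ball about $\Phi^*$ in $\mX_T$ and for $f\in\mL^2(\cR)$, let $U(\Phi,f)$ be the solution of
\begin{equation}\label{PbChamber}
\begin{array}{|rcll}
\cL U&=&f&\mbox{ in }\cC_\Phi\\[3pt]
\partial_nU&=&0&\mbox{ on }\partial\cC_\Phi .
\end{array}
\end{equation}
To see that it is well defined, pull (\ref{PbChamber}) back to $\cC_{\Phi^*}$ by the map $\Phi^*(\zeta)\mapsto\Phi^*(\zeta)+\chi_0(s)(\Phi-\Phi^*)(\zeta)$, extended by the identity. Here $\chi_0$ is a cut-off function equal to $1$ near $0$ and to $0$ for $s\ge T/2$. The resulting variational problem is analytic in $\Phi$ and invertible at $\Phi^*$.

Let $\chi$ be a smooth function equal to $1$ inside and near the curve $\Phi^*(\{s=2T\})$, and to $0$ outside and near $\Phi^*(\{s=3T\})$. For a solution $w$ of $\cL w=0$ in $\cR$, set
\[
Qw:=\cL(\chi w)\in\mL^2(\cR).
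\]
By interior regularity, $Q$ is compact on the space of such solutions endowed with the $\mL^2(\cR)$ norm. Suppose that $w$ solves $\cL w=0$ between $\Gamma_+(\Phi)$ and $\Phi^*(\{s=3T\})$, with $\partial_nw=0$ on $\Gamma_+(\Phi)$. Then
\begin{equation}\label{Reproduce}
U(\Phi,Qw)=\chi w.
\end{equation}
We denote by $\mathscr{I}$ the space of solutions $w\in\mH^1(\mathcal{A})$ of $\cL w=0$ such that $\partial_nw=0$ on $\Gamma_+(\Phi^*)$. It contains $w_0:=v^*\circ(\Phi^*)^{-1}$.

To match the field of the layer with the field of the chamber, we introduce
\[
\mathcal{H}(\Phi,\psi,f):=v(\Phi,\psi)(T,\cdot)-U(\Phi,f)(\Phi(T+i\,\cdot)).
\]
By (\ref{Reproduce}), $\mathcal{H}(\Phi^*,\psi^*,Qw_0)=0$. Near this point, $\mathcal{H}$ is a $\mathscr{C}^1$ map from $\mX_T\times\mW^1_T\times\mL^2(\cR)$ to $\mW^1_0$. Indeed, the restriction of $U(\Phi,f)$ to the fixed ring $\Phi^*(\{T/2<s<2T\})$ is an $\mH^1$ solution of $\cL U=0$ which depends analytically on $(\Phi,f)$. By interior analyticity, a bounded linear operator extends such solutions to bounded holomorphic functions on a fixed neighbourhood, in $\Cplx^2$, of the curve $\Phi^*(\{s=T\})$. The Taylor series of $U$ about $\Phi^*(T+it)$, evaluated at $\Phi(T+it)$, then converges normally in the algebra $\mW^1_0$.

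\subsection{The linearised problem}

\begin{lemma}\label{LemFredholm}
The differential of $(\Phi,\psi)\mapsto(G_\tau(\Phi,\psi),\mathcal{H}(\Phi,\psi,Qw_0))$ at $(\Phi^*,\psi^*)$ is a Fredholm operator from $\mX_T\times\mW^1_T$ to $\mW^1_T\times\mW^1_0$.
\end{lemma}
\begin{proof}
The sign $\equiv$ means equality up to a compact operator applied to $(\delta\Phi,\delta\psi)$. Since $\Phi^*$ and $v^*$ are defined for $S=4T$, they belong to every $\cW^\nu_T$, together with all their derivatives.\\[4pt]
$\star$ \textit{Change of unknowns.} Write $\delta\Phi=(\Phi^*)'\,Y$ and $Y=h+i\kappa$, with $h$, $\kappa$ real. The map $\delta\Phi\mapsto Y$ is an automorphism of $\mX_T$. Set $h_+=h(0,\cdot)$ and $h_-=h(-\tau,\cdot)$. For $n>0$,
\[
2\widehat{(h_+)}_n=Y_n+\overline{Y_{-n}},\qquad2\widehat{(h_-)}_n=e^{-n\tau}Y_n+e^{n\tau}\overline{Y_{-n}} .
\]
Solving this system shows that $Y\mapsto(h_+',h_-')$ is Fredholm from $\mX_T$ to $\mW^0_T\times\mW^0_{T-\tau}$.

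Both $v(\Phi,\psi)$ and $w_0\circ\Phi$ solve (\ref{EqConf}), and they coincide at $(\Phi^*,\psi^*)$. Differentiating their difference, we find that
\[
\dot v:=\delta v-h\,\partial_sv^*-\kappa\,\partial_tv^*\in\mathcal{V}_T
\]
solves (\ref{EqConf}) with $\Phi=\Phi^*$. We have $\partial_sv^*=0$ at $s=0$ and at $s=-\tau$. Moreover $\partial_s\kappa=-\partial_th$. Consequently
\begin{equation}\label{Traces}
\begin{array}{rcll}
\partial_s\dot v(0,\cdot)&=&h_+'p_+-h_+\partial^2_sv^*(0,\cdot)\ \equiv\ h_+'p_+&\mbox{ in }\mW^0_T,\\[4pt]
\partial_s\delta v(-\tau,\cdot)&\equiv&\partial_s\dot v(-\tau,\cdot)-h_-'p_-&\mbox{ in }\mW^0_{T-\tau}.
\end{array}
\end{equation}
Let $\dot U$ be the derivative of $U$ at fixed points of the plane. It solves $\cL\dot U=0$ near $\Phi^*(\{s=T\})$, and so
\[
\delta\mathcal{H}=\dot v(T,\cdot)-\dot U(\Phi^*(T+i\,\cdot))\equiv\dot v(T,\cdot).
\]
$\star$ \textit{Principal part.} Set $m=(\Re\Phi^*)^{(d-2)/2}$, $m_+=m(0,\cdot)$ and $m_-=m(-\tau,\cdot)$. The function $m$ extends to $|s|+|\Im t|<4T$ without vanishing. The function $Z=m\dot v$ solves $\Delta Z+VZ=0$ with $V=|(\Phi^*)'|^2-\Delta m/m\in\cW^1_T$. Thus
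\[
Z=\cosh(s|D|)Z(0,\cdot)+|D|^{-1}\sinh(s|D|)\,\partial_sZ(0,\cdot)-\mathcal{J}(VZ).
\]
By (\ref{EstimJ}) with $\nu=1$, the last term gains one derivative. Its traces are therefore compact contributions. Set
\[
A:=|D|Z(0,\cdot)+m_+p_+h_+'\in\mW^0_T .
\]
Since $Z(0,\cdot)=m_+(\delta\psi-\kappa(0,\cdot)p_+)$, the map $(\delta\Phi,\delta\psi)\mapsto(A,h_+',h_-')$ is Fredholm. From (\ref{DefG}) and (\ref{Traces}) we obtain
\[
2|D|e^{-T|D|}\big(m(T,\cdot)\,\delta\mathcal{H}\big)\equiv A,\qquad
-m_-\,\mu_\tau\,\delta G_\tau\equiv\mathcal{T}(h_+',h_-')-\tfrac12e^{\tau|D|}A,
\]
where
\[
\mathcal{T}(\xi_+,\xi_-):=e^{\tau|D|}(m_+p_+\xi_+)-m_-p_-\xi_- .
\]
This system is triangular. It remains to prove that $\mathcal{T}$ is Fredholm from the pairs of real functions in $\mW^0_T\times\mW^0_{T-\tau}$ to the $\R^2$-valued functions in $\mW^0_{T-\tau}$.\\[4pt]
$\star$ \textit{A Toeplitz operator.} Let $\Pi$ be the projection on the modes $n>0$. A real function $\xi$ is determined by $\Pi\xi$ up to its mean. For $b\in\mW^0_\rho$, the operator $\Pi\,b\,(\mathrm{Id}-\Pi)$ is compact on $\mW^0_\rho$, because it has finite rank when $b$ is a trigonometric polynomial. Moreover the substitution $t\to t-i\rho$ is an isometry from $\Pi\mW^0_\rho$ onto $\Pi\mW^0_0$. Hence, up to compact operators and finite-dimensional spaces, $\mathcal{T}$ is the operator $\xi\mapsto\Pi(\mathbb{B}\xi)$ on $(\Pi\mW^0_0)^2$, where $\mathbb{B}$ is the matrix with columns
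\[
(m_+p_+)(t-iT)\qquad\mbox{ and }\qquad-(m_-p_-)(t-iT+i\tau).
\]
By (\ref{Ellipticity}), $\mathbb{B}(t)$ is invertible for all real $t$, and $\mathbb{B}^{-1}$ is analytic. By the compactness just mentioned, $\xi\mapsto\Pi(\mathbb{B}^{-1}\xi)$ is a two-sided inverse modulo compact operators, as in the classical theory \cite{GoKr}.
\end{proof}

\subsection{Adjustment of the walls to a perturbed source}

We remove the cokernel by allowing finitely many corrections of the field.

\begin{proposition}\label{PropWalls}
There are $w_1,\dots,w_q\in\mathscr{I}$, a number $\delta>0$, and a continuous map $e\mapsto(\Phi(e),a(e))\in\mX_T\times\R^q$ on the ball $\{\|e\|_{\mL^2(\cR)}\le\delta\}$, with $\Phi(e)$ close to $\Phi^*$ and $|a(e)|\le1$, such that the following holds. Set
\[
w(a):=w_0+\sum_{i=1}^qa_iw_i .
\]
Then $U(\Phi(e),Qw(a(e))+e)$ extends across $\Gamma_+(\Phi(e))$ to a solution of $\cL U=0$ in a neighbourhood of the closed layer, and this extension satisfies $\partial_nU=0$ on $\Gamma_-(\Phi(e))$.
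\end{proposition}
\begin{proof}
Let $\mathscr{E}$ be the range of the differential of $(\mathcal{G}_\tau,\mathcal{H})$ with respect to $(\Phi,\psi,\beta)$. By Lemma \ref{LemFredholm}, it is closed and of finite codimension. By (\ref{Reproduce}), a variation $Qw$ of the source, with $w\in\mathscr{I}$, produces the vector $(0,-w(\Phi^*(T+i\,\cdot)))$. We may take $w=v(\Phi^*,\psi)\circ(\Phi^*)^{-1}$ with $\psi$ a trigonometric polynomial. So by Lemma \ref{LemCauchy} ii), these vectors are dense in $\{0\}\times\mW^1_0$.

The sum of $\mathscr{E}$ and of their span is closed, because $\mathscr{E}$ is closed and of finite codimension. Hence it contains $\{0\}\times\mW^1_0$. By Proposition \ref{PropLayer} i), it is the whole space. Therefore finitely many $w_i\in\mathscr{I}$ suffice to make the differential of
\[
(\Phi,\psi,\beta,a)\mapsto\big(\mathcal{G}_\tau(\Phi,\psi,\beta),\ \mathcal{H}(\Phi,\psi,Qw(a)+e)\big)
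\]
onto at $(\Phi^*,\psi^*,0,0)$ for $e=0$. Its kernel has finite dimension. The implicit function theorem then gives a zero which depends continuously on $e$ for small $e$.

At this zero, $v(\Phi,\psi)$ and $U\circ\Phi$ solve (\ref{EqConf}) in $\{0<s<T\}$, satisfy the Neumann condition at $s=0$, and agree at $s=T$. By Lemma \ref{LemCauchy} iii), they coincide. Thus $v\circ\Phi^{-1}$ is the required extension. It satisfies the Neumann condition on $\Gamma_-(\Phi)$ by Proposition \ref{PropLayer} ii).
\end{proof}

\section{Small obstacles with the same far field}\label{SecObstacles}

\subsection{Choice of the branches}

Let $\mathcal{B}$ be a smooth convex domain with $\overline{\cC}\subset\mathcal{B}$ and $\overline{\mathcal{B}}\subset\mathcal{O}$, whose highest points form a horizontal segment $\Sigma'$. Let $\ue$ be the total field of the obstacle $\mathcal{B}$. There are two points $y,y'$ inside $\Sigma'$, with $y$ to the left of $y'$, such that $\ue(y)$ and $\ue(y')$ form a basis of $\R^2\simeq\Cplx$. Otherwise $\Re(\lambda\ue)$ would have zero Cauchy data on $\Sigma'$ for some $\lambda\ne0$. It would then vanish identically, which is impossible because $\ue-e^{iz}$ tends to zero at infinity.

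For $x\in\Sigma$, let $\cN_\Phi(\cdot,x)$ be the real solution of $\cL\cN=0$ in $\cC_\Phi$ whose flux $\om\,\partial_n\cN$ on $\partial\cC_\Phi$ is the Dirac mass at $x$. For $F\in\mL^2(\cR)$, Green's formula gives
\begin{equation}\label{Duality}
\int_{\cR}\cN_\Phi(\cdot,x)\,F\,\om=\varphi_F(x),\qquad\mbox{ where }\varphi_F:=-U(\Phi,F).
\end{equation}
In particular $x\mapsto\cN_\Phi(\cdot,x)$ is continuous with values in $\mL^2(\cR)$. The next lemma is a Runge property, proved by the usual duality argument \cite{Lax}.

\begin{lemma}\label{LemRunge}
Let $\Sigma_0$ be an open subsegment of $\Sigma$. Each real component of an element of $\mathscr{I}$ is a limit in $\mL^2(\cR)$ of real linear combinations of the functions $\cN_{\Phi^*}(\cdot,x)$, $x\in\Sigma_0$.
\end{lemma}
\begin{proof}
Let $F$ be orthogonal to these functions for the weight $\om$. Then $\varphi_F$ has zero Cauchy data on $\Sigma_0$. So it vanishes in the connected set $\cC_{\Phi^*}\setminus\overline{\mathcal{A}}$. For a component $w$ of an element of $\mathscr{I}$, we get $\int_\cR Fw\,\om=\int_{\mathcal{A}}(\nabla\varphi_F\cdot\nabla w-\varphi_Fw)\,\om=0$.
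\end{proof}

Decompose $w_0,\dots,w_q$ in the basis $\ue(y),\ue(y')$. We approximate the first components with points in the left half of $\Sigma$, and the second components with points in the right half. This gives points $x_1,\dots,x_J$ inside $\Sigma$, ordered from left to right, points $y_j\in\{y,y'\}$, and real affine functions $c_j(a)$, such that the field
\[
I_\Phi(a):=\sum_{j=1}^Jc_j(a)\,\ue(y_j)\,\cN_\Phi(\cdot,x_j)
\]
satisfies
\begin{equation}\label{Approx}
\sup_{|a|\le1}\|Q(I_{\Phi^*}(a)-w(a))\|_{\mL^2(\cR)}<\delta/2 .
\end{equation}
We may assume that no $c_j$ vanishes for $|a|\le1$. Indeed, write $c_j=(c_j+c)-c$ with $c$ a large constant, and assign the second term to a new point very close to $x_j$. Then, moving the $y_j$ slightly along $\Sigma'$, we may also assume that they are distinct and ordered like the $x_j$. By continuity, (\ref{Approx}) survives both operations. Now set
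\begin{equation}\label{Lengths}
\ell_j:=\pi/2\quad\mbox{ if }c_j>0,\qquad\qquad\ell_j:=3\pi/2\quad\mbox{ if }c_j<0,
\end{equation}
so that $|c_j|/\sin\ell_j=c_j$.

We join $x_j$ to $y_j$ through the wall $\mathcal{B}\setminus\overline{\cC}$ by pairwise disjoint smooth simple arcs $\gamma_j$, of length $\ell_j$ and vertical near their ends. To obtain them, start from disjoint arcs which are almost straight, and insert meanders. In this section $\sigma\in[0;\ell_j]$ denotes the arc length from $x_j$, and $n_j$ is a unit normal to $\gamma_j$. For small $\eta>0$, we remove from the wall the branches
\[
\Big\{\gamma_j(\sigma)+\xi\,\frac{\eta\,|c_j(a)|}{\om(\gamma_j(\sigma))}\,n_j(\sigma)\ \Big|\ 0\le\sigma\le\ell_j,\ |\xi|\le1/2\Big\}.
\]
Near its ends each branch has a constant width. We round off the right angles of the wall at the mouths, using one fixed smooth profile scaled by this width. Let $E^\eta(a)$ be the smooth open set which remains of the wall. We define
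\[
D_\pm:=E^\eta(a)\cup\{\mbox{interior of the curve }\Gamma_\pm(\Phi)\}.
\]
These are two obstacles contained in $\mathcal{O}$, and $D_-\subsetneq D_+$. We denote by $u^\eta=u^\eta(\Phi,a)$ the total field of $D_+$. For fixed $\eta$, its restriction to $\cR$ depends continuously on $(\Phi,a)$. This is seen by pulling the uniquely solvable problem (\ref{PbInitial}) back to a fixed geometry.

\subsection{Asymptotic behaviour of the field in the chamber}

The analysis of thin Neumann channels goes back to Beale \cite{Beale}, and such channels are used for design purposes in \cite{ChHN}. We prove the version that we need.

\begin{lemma}\label{LemBranches}
The remainder $\rho^\eta(\Phi,a):=\eta^{-1}u^\eta(\Phi,a)-I_\Phi(a)$ satisfies $\|\rho^\eta\|_{\mL^2(\cR)}\le C\eta^{1/4}$ for small $\eta$, uniformly for $|a|\le1$ and $\Phi$ in a small closed ball about $\Phi^*$ in $\mX_T$.
\end{lemma}
\begin{proof}
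Let $\Omega^\eta$ be the planar section of the part of the unit ball outside $\overline{D_+}$, and let $\|\cdot\|$ be its $\mH^1$ norm with weight $\om$. The total field satisfies $\mathfrak{a}(u^\eta,\varphi)=\mathfrak{l}(\varphi)$ for all $\varphi$, where
\[
\mathfrak{a}(u,\varphi):=\int_{\Omega^\eta}(\nabla u\cdot\nabla\varphi-u\varphi)\,\om-\langle\Lambda u,\varphi\rangle .
\]
Here $\Lambda$ is the outgoing Dirichlet-to-Neumann operator on the unit sphere. The functional $\mathfrak{l}$ is supported on this sphere and does not depend on the obstacle. By Lemma \ref{LemStab} in the Annex,
\begin{equation}\label{Stab}
\|u\|\le C\sup_{\|\varphi\|=1}|\mathfrak{a}(u,\varphi)| .
\end{equation}
$\star$ \textit{Three elementary estimates.} Let $\langle\varphi\rangle(\sigma)$ be the mean of $\varphi$ with respect to $\xi$ in the $j$th branch, and let $Y$ be a smooth function of $\sigma$. In the coordinates $(\sigma,\xi)$, the weighted area element is $\eta|c_j|(1+O(\eta))\,d\sigma d\xi$, and $\nabla Y\cdot\nabla\varphi=Y'\partial_\sigma\varphi+O(\eta)|\nabla\varphi|$. Hence
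\begin{equation}\label{OneD}
\int_{\mathrm{branch}}(\nabla Y\cdot\nabla\varphi-Y\varphi)\,\om=\eta|c_j|\int_0^{\ell_j}(Y'\langle\varphi\rangle'-Y\langle\varphi\rangle)\,d\sigma+O(\eta^{3/2})\|\varphi\| .
\end{equation}
Next, the traces of $\varphi$ on $\partial\cC$ and $\partial\mathcal{B}$ are bounded in $\mL^4$ by $C\|\varphi\|$. Therefore
\begin{equation}\label{Ends}
|\langle\varphi\rangle(0)|+|\langle\varphi\rangle(\ell_j)|\le C\eta^{-1/4}\|\varphi\| .
\end{equation}
Finally, consider a function outside $\mathcal{B}$, functions of $\sigma$ in the branches, and a function in $\cC_\Phi$. Assume that they are Lipschitz near the points $x_j$, $y_j$ and that their values agree at these points. We \textit{glue} them into an element of $\mH^1(\Omega^\eta)$ by replacing them with the common value near each mouth, using a cut-off function at scale $\eta$. This modifies the function and its gradient by $O(1)$ on a set $\mathcal{M}$ of area $O(\eta^2)$. So it modifies the sum of the contributions of the pieces to $\mathfrak{a}(\cdot,\varphi)$ by $O(\eta)\|\varphi\|_{\mH^1(\mathcal{M})}$.\\[4pt]
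$\star$ \textit{First approximation.} Let $\tilde u$ be obtained by gluing $\ue$ outside $\mathcal{B}$, the functions
\[
Y_j(\sigma):=\ue(y_j)\,\frac{\sin\sigma}{\sin\ell_j}
\]
in the branches, and $0$ in $\cC_\Phi$. The exterior piece contributes exactly $\mathfrak{l}(\varphi)$ to $\mathfrak{a}(\tilde u,\varphi)$. Since $Y_j''+Y_j=0$, the one-dimensional integral in (\ref{OneD}) reduces to end terms. By (\ref{Ends}), we get $|\mathfrak{a}(\tilde u,\varphi)-\mathfrak{l}(\varphi)|\le C\eta^{3/4}\|\varphi\|$. Then (\ref{Stab}) gives
\begin{equation}\label{FirstApprox}
\|u^\eta-\tilde u\|\le C\eta^{3/4},\qquad\mbox{ and so }\qquad\|u^\eta\|_{\mH^1(\mathcal{M})}\le C\eta^{3/4}.
\end{equation}
$\star$ \textit{Duality.} Let $F\in\mL^2(\cR)$ have norm one. The function $\varphi_F$ of (\ref{Duality}) is uniformly Lipschitz near $\Sigma$. Let $\tilde\varphi$ be obtained by gluing $0$ outside $\mathcal{B}$, the functions $\tilde Y_j(\sigma):=\varphi_F(x_j)\sin(\ell_j-\sigma)/\sin\ell_j$ in the branches, and $\varphi_F$ in $\cC_\Phi$. We have $\mathfrak{a}(u^\eta,\tilde\varphi)=0$.

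In this identity, the chamber contributes $\int_\cR u^\eta F\,\om$ and the gluing contributes $O(\eta^{7/4})$. In the $j$th branch, $\tilde Y_j$ has norm $O(\eta^{1/2})$. So by (\ref{FirstApprox}) we can replace $u^\eta$ with $Y_j$ there, at the cost of an error $O(\eta^{5/4})$. By (\ref{OneD}) and (\ref{Lengths}), this branch contributes
\[
\eta|c_j|\,\big[Y_j'\tilde Y_j\big]_0^{\ell_j}+O(\eta^{5/4})=-\eta\,c_j\,\ue(y_j)\,\varphi_F(x_j)+O(\eta^{5/4}).
\]
Summing and using (\ref{Duality}), we obtain $\int_\cR(u^\eta-\eta I_\Phi(a))F\,\om=O(\eta^{5/4})$, uniformly in $F$.
\end{proof}

\subsection{Existence of obstacles with the same far field}

The fields $I_\Phi(a)$ and $I_{\Phi^*}(a)$ have the same flux on $\partial\cC$. By uniqueness for (\ref{PbChamber}),
\[
I_\Phi(a)=(1-\chi)I_{\Phi^*}(a)+U(\Phi,QI_{\Phi^*}(a)).
\]
Moreover (\ref{Reproduce}) applies to $\rho^\eta$. Hence, between $\Gamma_+(\Phi)$ and $\Phi^*(\{s=2T\})$, where $\chi=1$, we have
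\begin{equation}\label{TrueField}
\eta^{-1}u^\eta(\Phi,a)=U\big(\Phi,\,Qw(a)+\mathcal{E}(\Phi,a)\big),\qquad\mathcal{E}(\Phi,a):=Q\big(I_{\Phi^*}(a)-w(a)+\rho^\eta(\Phi,a)\big).
\end{equation}
By (\ref{Approx}) and Lemma \ref{LemBranches}, we can fix $\eta$ so small that $\|\mathcal{E}(\Phi,a)\|_{\mL^2(\cR)}\le\delta$ for all the pairs $(\Phi,a)$ under consideration. With the notation of Proposition \ref{PropWalls}, the map
\[
e\mapsto\mathcal{E}(\Phi(e),a(e))
\]
then sends the closed ball of radius $\delta$ of $\mL^2(\cR)$ continuously into itself. Its image is relatively compact, because $Q$ is compact. By Schauder's theorem, it has a fixed point $e$.

Take $\Phi=\Phi(e)$ and $a=a(e)$. By (\ref{TrueField}) and Proposition \ref{PropWalls}, the total field of $D_+$ extends through the layer and satisfies the Neumann condition on $\Gamma_-(\Phi)$. The extension solv, (\ref{PbInitial}) for $D_-$, with the same incident wave and the same radiation condition. So it is the total field of $D_-$. This proves the case $N=1$ of our main result.

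\begin{theorem}\label{MainThm}
Let $d\ge2$, $k>0$, a unit vector $\theta\in\R^d$, $\eps>0$ and an integer $N\ge1$ be given. There are $2^N$ distinct sound-hard obstacles, of class $\mathscr{C}^\infty$ and with connected exteriors, contained in the ball of radius $\eps$, whose total fields for the incident wave $e^{ik\theta\cdot x}$ coincide outside the union of these obstacles. In particular, they all have the same far field pattern.
\end{theorem}
\begin{proof}
For $N>1$, start from $N$ curves of length $2\pi$ lying in disjoint closed discs of $\mathcal{O}'$. Apply Section \ref{SecLayer} to each of them, with common values of $T$ and $\tau$. In Sections \ref{SecPersist} and \ref{SecObstacles}, let $\Phi$, $\psi$ and $\beta$ have $N$ components, and let $\mathcal{A}$ and $\cR$ be the unions of the corresponding rings. The layers interact only through $U$, whose contribution in Lemma \ref{LemFredholm} is compact. The set $\cC_{\Phi^*}\setminus\overline{\mathcal{A}}$ of Lemma \ref{LemRunge} is still connected. So the proofs are unchanged. They give one field which satisfies the Neumann condition on both walls of every layer. Each of the $N$ layers can then be added to the obstacle, or not, independently of the others.
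\end{proof}

\begin{remark}
For $d=2$, the construction can be carried out next to any given obstacle $D_0$. Choose $\mathcal{O}$ anywhere in the exterior of $D_0$, let $\ue$ be the total field of $D_0\cup\mathcal{B}$, and replace the unit ball with a ball containing $\overline{D_0}\cup\overline{\mathcal{B}}$. Thus the smooth planar sound-hard obstacles which are not determined by a given plane wave are dense, among all smooth obstacles, for the Hausdorff distance.
\end{remark}

\section{Conclusion}\label{SecConclusion}

We have shown that no bound on the size makes a sound-hard obstacle identifiable from one plane wave, in contrast with the sound-soft case. The reason is that a thin Neumann layer resonates according to its length, and that this length can be stored in any region.

Several questions are not addressed by our method. First, our obstacles have many components, which are solid tori when $d=3$. Uniqueness among \textit{connected} obstacles of class $\mathscr{C}^2$, a question discussed in \cite{WuYa} for the Dirichlet condition, is not decided here. Neither is uniqueness among small connected sound-hard obstacles. Second, after rescaling to unit size, our boundaries become longer and longer as $\eps\to0$. So Theorem \ref{MainThm} does not exclude uniqueness at low frequency under quantitative bounds on the regularity. Finally, the two walls of a layer provide two real functions, which is exactly what one complex field requires. The argument therefore does not extend as it stands to several incident waves.

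\section*{Annex}
\setcounter{section}{1}\setcounter{lemma}{0}
\renewcommand{\thesection}{\Alph{section}}

We give here the proofs of the two facts which were postponed.

\begin{lemma}\label{LemChamber}
The chamber $\cC$ can be chosen so that its highest points include a horizontal segment, and so that $1$ is not a Neumann eigenvalue of $-\om^{-1}\mathrm{div}(\om\nabla\,\cdot)$ in $\cC_{\Phi^*}$.
\end{lemma}
\begin{proof}
Start from a disc, and suppose that $1$ is an eigenvalue. Give $\partial\cC$ a small smooth normal displacement proportional to a function $h$. By Hadamard's formula \cite{Henry}, the derivatives of the eigenvalues issued from $1$ are the eigenvalues of the form
\[
\varphi\mapsto\int_{\partial\cC}h\,(|\nabla\varphi|^2-\varphi^2)\,\om
\]
on the real eigenspace. This form is non-zero for some $h$. Otherwise an eigenfunction would satisfy $|\nabla\varphi|^2=\varphi^2$ on $\partial\cC$. Looking at a maximum of $\varphi^2$ on this closed curve, we would find that $\varphi$ has zero Cauchy data, which is impossible. So an arbitrarily small displacement lowers the multiplicity of the eigenvalue $1$, and finitely many displacements remove it. The absence of this eigenvalue is stable under $\mathscr{C}^1$-small deformations. Such a deformation flattens $\partial\cC$ near one of its highest points.
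\end{proof}

\begin{lemma}\label{LemStab}
Estimate (\ref{Stab}) holds for small $\eta$, uniformly in $\Phi$ and $a$.
\end{lemma}
\begin{proof}
Otherwise there are sequences $\eta\to0$, $(\Phi_\eta,a_\eta)$ and $u_\eta$ such that $\|u_\eta\|=1$ and $\mathfrak{a}(u_\eta,\cdot)\to0$ in the dual norm. Bounded sets of $\mX_T$ are relatively compact for the $\mathscr{C}^\infty$ topology near $\{s=0\}$. So we may assume that the $a_\eta$ converge, and that the curves $\Gamma_+(\Phi_\eta)$ converge to $\Gamma_+(\Phi)$ for some $\Phi$ in the same closed ball.

Smooth functions vanishing near the points $x_j$, $y_j$ are dense in the $\mH^1$ spaces of the chamber and of the truncated exterior of $\mathcal{B}$. Testing with them, we see that the weak limits of $u_\eta$ in these two regions solve the homogeneous Neumann problems, with the radiation condition in the second case. They are therefore zero, and $u_\eta\to0$ in $\mL^2$ in both regions. By the Poincar\'e inequality at scale $\eta$, the same is true near the mouths.

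In the $j$th branch, $u_\eta-\langle u_\eta\rangle$ is $O(\eta)$ in $\mL^2$. The functions $\eta^{1/2}\langle u_\eta\rangle$ are bounded in $\mH^1(0;\ell_j)$, and by (\ref{Ends}) their end values tend to zero. Test with $\eta^{-1/2}Y$, where $Y\in\mathscr{C}^\infty_0(0;\ell_j)$, and use (\ref{OneD}). This shows that any weak limit $f$ of these functions solves $f''+f=0$, with $f(0)=f(\ell_j)=0$. Since $\sin\ell_j\neq0$, we have $f=0$.

Thus $\|u_\eta\|_{\mL^2(\Omega^\eta)}\to0$. On a sphere, the Dirichlet-to-Neumann operator satisfies $\Re\langle\Lambda u,\overline{u}\rangle\le0$. Hence $\Re\mathfrak{a}(u_\eta,\overline{u_\eta})\ge1-o(1)$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Beale} J.T. Beale. Scattering frequencies of resonators. \textit{Comm. Pure Appl. Math.}, 26:549--563, 1973.

\bibitem{ChHN} L. Chesnel, J. Heleine and S.A. Nazarov. Design of a mode converter using thin resonant ligaments. \textit{Commun. Math. Sci.}, 20:425--445, 2022.

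\bibitem{ChPa} L. Chesnel and V. Pagneux. Simple examples of perfectly invisible and trapped modes in waveguides. arXiv:1709.08710, 2017.

\bibitem{CdV} Y. Colin de Verdi\`ere. Sur une hypoth\`ese de transversalit\'e d'Arnold. \textit{Comment. Math. Helv.}, 63:184--193, 1988.

\bibitem{CoKr} D. Colton and R. Kress. \textit{Inverse Acoustic and Electromagnetic Scattering Theory}. Springer, fourth edition, 2019.

\bibitem{CoSl} D. Colton and B.D. Sleeman. Uniqueness theorems for the inverse problem of acoustic scattering. \textit{IMA J. Appl. Math.}, 31:253--259, 1983.

\bibitem{DLT} H. Diao, H. Liu and L. Tao. Geometric rigidity and flexibility in inverse obstacle scattering from a single far-field pattern. arXiv:2612.39303, 2026.

\bibitem{ElYa} J. Elschner and M. Yamamoto. Uniqueness in determining polyhedral sound-hard obstacles with a single incoming wave. \textit{Inverse Problems}, 24:035004, 2008.

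\bibitem{Gint} D. Gintides. Local uniqueness for the inverse scattering problem in acoustics via the Faber--Krahn inequality. \textit{Inverse Problems}, 21:1195--1205, 2005.

\bibitem{GoKr} I.C. Gohberg and M.G. Krein. Systems of integral equations on a half line with kernels depending on the difference of arguments. \textit{Amer. Math. Soc. Transl. (2)}, 14:217--287, 1960.

\bibitem{Henry} D. Henry. \textit{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}. Cambridge University Press, 2005.

\bibitem{KiKr} A. Kirsch and R. Kress. Uniqueness in inverse obstacle scattering. \textit{Inverse Problems}, 9:285--299, 1993.

\bibitem{Lax} P.D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. \textit{Comm. Pure Appl. Math.}, 9:747--766, 1956.

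\bibitem{LiLi} Z. Liang and J. Li. Extreme acoustic metamaterial by coiling up space. \textit{Phys. Rev. Lett.}, 108:114301, 2012.

\bibitem{StUh} P. Stefanov and G. Uhlmann. Local uniqueness for the fixed energy fixed angle inverse problem in obstacle scattering. \textit{Proc. Amer. Math. Soc.}, 132:1351--1354, 2004.

\bibitem{WuYa} C. Wu and J. Yang. Nonuniqueness in inverse scattering from a single plane wave: I. Schiffer's problem. arXiv:2612.38266, 2026.

\bibitem{Yin} P. Yin. Nonuniqueness in planar inverse obstacle scattering for a single incident plane wave. arXiv:2612.35174, 2026.

\end{thebibliography}
\end{document}
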